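\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pbar}{\overline{p}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\parn}{par}
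\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The exact stable range of plethysm coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The plethysm coefficients $p(\beta[n],(m),\kappa[mn])$ are constant for large $m$ and $n$, and Bowman, Paget and Wildon gave a positive formula for their limit. We prove this formula for $m\ge\kappa_1$ and $n\ge N(\beta,\kappa)$, where $N(\beta,\kappa)$ is an explicit number that depends on the parities of the parts of $\kappa$ and is typically about half of their bound. For every $\beta$, the two conditions are necessary as well as sufficient for all $\kappa$ with at least two parts whose parts are well separated, and also for almost all partitions $\kappa$ of a large integer. Unless $\mathrm{P}=\mathrm{NP}$, no efficient rule covers every $\kappa$: we show that certain differences of these coefficients count $3$-uniform hypergraphs with a prescribed degree sequence. A bound on $n$ of the same kind holds for an arbitrary inner partition.
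\end{abstract}

\maketitle

\section{Introduction}

The \textsf{plethysm coefficient} $p(\nu,\mu,\lambda)=\langle s_\nu\circ s_\mu,s_\lambda\rangle$ counts the copies of the Schur module $S_\lambda W$ in $S_\nu(S_\mu W)$. A positive rule for these numbers has long been sought \cite[Problem~9]{Sta}. Several of the known formulae hold only once a sequence of coefficients has become constant, and applications such as \cite{BIP} depend on how early this happens.

Let $\beta\vdash b$, and let $\kappa\vdash r$ be a non-empty partition with $\ell$ parts. Write $\beta[n]=(n-b,\beta_1,\beta_2,\ldots)$ and
\[ p_{m,n}=p\bigl(\beta[n],(m),\kappa[mn]\bigr), \]
taking this to be zero unless $\beta[n]$ and $\kappa[mn]$ are partitions. As $m$ and $n$ grow, $p_{m,n}$ increases to a limit $\pbar=\pbar(\beta,\kappa)$. The \textsf{stable range} is the set of pairs $(m,n)$, with $m\ge1$, for which $p_{m,n}=\pbar$.

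Bowman, Paget and Wildon \cite[Theorem~A]{BPW} gave a positive formula for $\pbar$ and proved it valid when
\begin{equation}\label{eq:BPW}
m\ge r-b+[\beta\ne\varnothing],\qquad n\ge r+\beta_1 .
\end{equation}
They showed that these bounds are sharp when $\beta$ and $\kappa$ have at most one part and $r>b$. For $\beta=\varnothing$, Sarkar \cite{Sar} recently proved that $m\ge\kappa_1$ and $n\ge\lfloor(r+\kappa_1)/2\rfloor$ suffice. Our first result strengthens both theorems.

\begin{mainthm}\label{thmA}
Set $N(\beta,\kappa)=b+\beta_1+\max_w D(\kappa-w)$. For all $m\ge1$ and $n\ge N(\beta,\kappa)$,
\begin{equation}\label{eq:formula}
p_{m,n}=\sum c^{\beta}_{\beta^1,\ldots,\beta^m}\Bigl\langle\,\prod_{i=1}^m \bigl(s_{\beta^i}\circ s_{(i)}\bigr)\prod_{j=2}^m \bigl(s_{(e_j)}\circ s_{(j)}\bigr),\,s_\kappa\Bigr\rangle .
\end{equation}
This number is $\pbar$ if $m\ge\min\{\kappa_1,\ r-b+[\beta\ne\varnothing]\}$.
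\end{mainthm}

The notation is as follows.
\begin{itemize}
\item For $v\in\Z^\ell$, let $o(v)$ be the number of odd entries among $v_2,\ldots,v_\ell$, and let
\[ D(v)=v_1+\sum_{i=2}^{\ell}\Bigl\lfloor\frac{v_i}{2}\Bigr\rfloor+\Bigl\lfloor\frac{o(v)}{3}\Bigr\rfloor . \]
\item Let $\eps_1,\ldots,\eps_\ell$ be the unit vectors. For each column $j$ of $\beta$, of length $\beta'_j$, choose an order ideal $I_j$ of $\NN^\ell$ that has $\beta'_j+1$ elements and contains $\eps_1$. We call $w=\sum_j\sum_{\ba\in I_j}\ba$ a \textsf{$\beta$-weight}. The maximum is over the $\beta$-weights with $w_i\le\kappa_i$ for all $i\ge2$. (Taking each $I_j$ on the first axis gives one of these.)
\item The sum is over all partitions $\beta^i$ and all $e_j\in\NN$, and $c^{\beta}_{\beta^1,\ldots,\beta^m}=\langle s_{\beta^1}\cdots s_{\beta^m},s_\beta\rangle$.
\item The bracket $[P]$ is $1$ if $P$ is true and $0$ if not.
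\end{itemize}

By Lemma~\ref{lem:N} we have $N(\beta,\kappa)\le r+\beta_1$, so Theorem~\ref{thmA} covers the whole of \eqref{eq:BPW}. The same lemma bounds $N(\beta,\kappa)$ by
\begin{equation}\label{eq:Nplus}
N^+(\beta,\kappa)=b+\kappa_1+\sum_{i=2}^{\ell}\Bigl\lfloor\frac{\kappa_i}{2}\Bigr\rfloor+\Bigl\lfloor\frac{o(\kappa)-b+\beta_1}{3}\Bigr\rfloor ,
\end{equation}
with equality whenever $o(\kappa)\ge b-\beta_1$. In particular $N(\varnothing,\kappa)=\lfloor (r+\kappa_1)/2-o(\kappa)/6\rfloor$.

\subsection{The exact stable range}
The bounds in Theorem~\ref{thmA} are usually exact for the individual pair $(\beta,\kappa)$. We first consider partitions with a given number of parts. Set $\|\beta\|=\sum_i i\beta_i$ and $\kappa_{\ell+1}=0$.

\begin{mainthm}\label{thmB}
Suppose that $\ell\ge2$ and $\kappa_i-\kappa_{i+1}\ge\|\beta\|+8$ for $1\le i\le\ell$. Then
\[ p_{m,n}=\pbar\quad\Longleftrightarrow\quad m\ge\kappa_1\ \text{ and }\ n\ge N, \]
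where $N=N(\beta,\kappa)$. Moreover $p_{m,N-1}<p_{m,N}$ for every $m\ge\max\{3,\ell(\beta)\}$.
\end{mainthm}

The case $\ell=1$ is settled for all $\beta$ and $r$ in Proposition~\ref{prop:onerow}.

A random partition has many repeated parts, and hypergraphs enter when an odd part is repeated. Call a list of integers \textsf{$3$-graphic} if it is the degree sequence of a simple $3$-uniform hypergraph, possibly empty. Let $\bk(\kappa)$ list the multiplicities of the odd parts that occur in $\bar\kappa=(\kappa_2,\ldots,\kappa_\ell)$. We say that $\kappa$ is \textsf{$\beta$-typical} if
\begin{itemize}
\item $\kappa_1-\kappa_2\ge\beta_1+7$ and $\kappa_2-\kappa_3\ge6$;
\item a $3$-graphic list can be obtained from $\bk(\kappa)$ by deleting at least $b-\beta_1$ and at most $b-\beta_1+2$ entries, all equal to $1$.
\end{itemize}

\begin{mainthm}\label{thmC}
If $\kappa$ and $\bar\kappa$ are $\beta$-typical, then the conclusions of Theorem~\ref{thmB} hold, and $N=N^+(\beta,\kappa)$. For each $\beta$, the proportion of partitions $\kappa$ of $r$ that satisfy this hypothesis tends to $1$ as $r\to\infty$.
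\end{mainthm}

For almost all $\kappa\vdash r$, both $\kappa_1$ and $\ell$ have order $\sqrt r\log r$ \cite{EL}. The two thresholds, which are about $r$ in \eqref{eq:BPW}, are therefore typically $O(\sqrt r\log r)$ and $r/2+O(\sqrt r\log r)$.

\subsection{Hypergraphs and the remaining partitions}
Ideally one would have a formula for the stable range that is valid for every pair $(\beta,\kappa)$. We do not obtain one. The next theorem shows that, unless $\mathrm{P}=\mathrm{NP}$, no such formula can be evaluated in polynomial time.

\begin{mainthm}\label{thmD}
Let $\beta=\varnothing$ and $N=D(\kappa)$. Suppose that $\kappa_1-\kappa_2\ge3$ and that $3$ divides $o(\kappa)$. For every $m\ge3$, the difference $p_{m,N}-p_{m,N-1}$ is the number of simple $3$-uniform hypergraphs on labelled vertices with degree sequence $\bk(\kappa)$.

Consequently it is $\mathrm{coNP}$-hard to decide whether $(m,n)$ is in the stable range, even when $\beta=\varnothing$ and $\kappa$, $m$, $n$ are written in unary.
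\end{mainthm}

\subsection{Arbitrary inner partitions}
Let $\mu$ have $d\ge1$ parts. Given $c_1,\ldots,c_{d-1}\in\NN$, put $c_0=0$ and $c_d=r$, and define
\[ \lambda^{(n)}=(n\mu_1+c_0-c_1,\ \ldots,\ n\mu_d+c_{d-1}-c_d,\ \kappa_1,\ldots,\kappa_\ell). \]
If $\mu=(m)$ then $\lambda^{(n)}=\kappa[mn]$. In general, every constituent of $s_{\beta[n]}\circ s_\mu$ with more than $d$ parts has this form, since it is dominated by $n\mu$.

\begin{mainthm}\label{thmE}
The coefficient $p(\beta[n],\mu,\lambda^{(n)})$ is constant for $n\ge N^+(\beta,\kappa)+c_1+\cdots+c_{d-1}$. This bound cannot be lowered if $\kappa$ is $\beta$-typical, $\mu_d\ge\max\{3,\ell(\beta)\}$, and for each $i<d$ we have $\mu_i-\mu_{i+1}\ge3$ and $c_i\ne1$.
\end{mainthm}

\subsection{Earlier work}
The existence of the limits is due to Carr\'e and Thibon \cite{CT} and Brion \cite{Bri}. Brion also proved monotonicity, and showed that the sequence in Theorem~\ref{thmE} stabilises, with an explicit bound. See \cite{PW} for a survey and for wider stability theorems. The formula for $\pbar(\varnothing,\kappa)$ is Manivel's \cite{Man} and was reproved in \cite{BP}. For large $m$, the right-hand side of \eqref{eq:formula} is the formula of \cite{BPW}. Our short derivation of it uses the vertex operator method of \cite{CT}; the novelty of Theorem~\ref{thmA} lies in its range.

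The lifting of highest weight vectors in Section~\ref{subsec:hwv} follows \cite{Bri} and \cite[Section~5]{BIP}. For $\beta=\varnothing$, the condition $m\ge\kappa_1$ appears in \cite{BIP} as well as in \cite{Sar}. The determinants in Section~\ref{sec:construction} are versions of the classical moment determinants for orthogonal polynomials.

Klivans and Reiner \cite{KR} related hypergraph degree sequences to plethysm, and Fischer and Ikenmeyer \cite{FI} proved that positivity of plethysm coefficients is NP-hard. Christo and Michelen \cite{CM} proved that a random partition is $3$-graphic with high probability. Theorem~\ref{thmC} needs a statement of this kind for a different list, the multiplicities of the odd parts.

\subsection{Structure of the paper}
\begin{itemize}
\item In Section~\ref{sec:background} we compute the limit and show that $p_{m,n}>p_{m,n-1}$ exactly when there is a highest weight vector that is not divisible by a certain variable $z$.
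\item In Section~\ref{sec:slice} we bound the degree of such a vector by restricting it to a linear subspace of the hyperplane $z=0$. This proves Theorem~\ref{thmA}.
\item In Section~\ref{sec:construction} we construct vectors that attain the bound.
\item Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{sec:tight}, Theorem~\ref{thmD} in Section~\ref{sec:hyper}, and Theorem~\ref{thmE} in Section~\ref{sec:inner}. Section~\ref{sec:egs} gives examples.
\end{itemize}

\section{Symmetric functions and highest weight vectors}\label{sec:background}

\subsection{The limit}
We use the standard facts on symmetric functions in \cite[Chapter~I]{Mac}, with plethystic notation. Set $\sigma[Y]=\sum_{e\ge0}h_e[Y]$ and $Y_m=h_1+\cdots+h_m$, and let
\[ G_m=s_\beta[Y_m]\,\sigma[Y_m-h_1],\qquad \pbar_m=\langle G_m,s_\kappa\rangle . \]
The addition formula for Schur functions shows that $\pbar_m$ is the right-hand side of \eqref{eq:formula}.

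\begin{lem}\label{lem:limit}\leavevmode
\begin{enumerate}
\item[(i)] For each $m\ge1$ we have $p_{m,n}=\pbar_m$ for all sufficiently large $n$.
\item[(ii)] We have $\pbar_m=\pbar$ if $m\ge\min\{\kappa_1,\ r-b+[\beta\ne\varnothing]\}$.
\item[(iii)] If $\kappa_1>\kappa_2>0$ and $\pbar(\beta,\bar\kappa)>0$, then $\pbar_{\kappa_1-1}<\pbar$.
\end{enumerate}
\end{lem}

\begin{proof}
Expanding the Jacobi--Trudi determinant along its first row gives
\[ s_{\kappa[mn]}=\sum_j(-1)^jh_{mn-r+j}\,s_{\kappa/(1^j)}. \]
Since $f[1+X]=\sum_ih_i^\perp f$ and $h_m[1+X]=1+Y_m$, it follows that
\[ p_{m,n}=\bigl\langle s_{\beta[n]}[1+Y_m]\,\sigma[-h_1],\,s_\kappa\bigr\rangle . \]
Now $s_{\beta[n]}[1+Y_m]$ is the sum of $s_\nu[Y_m]$ over all $\nu$ with $n-b\ge\nu_1\ge\beta_1\ge\nu_2\ge\beta_2\ge\cdots$. When $n-b\ge r$, the condition $\nu_1\le n-b$ does not affect the terms of degree at most $r$. Without this condition the sum is $s_\beta[Y_m]\sigma[Y_m]$, by Pieri's rule. This proves (i).

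The difference $G_m-G_{m-1}$ consists of the terms in \eqref{eq:formula} with $\beta^m\ne\varnothing$ or $e_m>0$. Such a term has degree at least $m+b-[\beta\ne\varnothing]$. Each of its constituents occurs in a product of Schur functions having $s_{(m)}$ as a factor, and so has first part at least $m$. This proves (ii).

For (iii), take $m=\kappa_1$. The terms with $\beta^m=\varnothing$ and $e_m=1$ sum to $s_{(m)}G_{m-1}$. As $\kappa/\bar\kappa$ is a horizontal strip of size $m$, we obtain $\pbar_m-\pbar_{m-1}\ge\langle G_{m-1},s_{\bar\kappa}\rangle$. By (ii) the right-hand side is $\pbar(\beta,\bar\kappa)$.
\end{proof}

\subsection{Highest weight vectors}\label{subsec:hwv}
Let $\Pol=\C[x_1,\ldots,x_\ell]$, let $\Pol_m$ be the space of polynomials of degree at most $m$, and put $k=\ell(\beta)+1$. We regard
\[ R_m=\Sym(\Pol_m\otimes\C^k) \]
as the ring of polynomial functions of $k$ linear functionals $\phi_1,\ldots,\phi_k$ on $\Pol_m$. Its variables are $z^t_\ba=\phi_t(x^\ba)$, for $1\le t\le k$ and $\ba\in\NN^\ell$ with $|\ba|\le m$. We give $z^t_\ba$ \textsf{degree} $1$ and \textsf{weight} $\ba$. Note that $R_m\subseteq R_{m+1}$.

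Set $x_0=1$. Two groups act on $R_m$, compatibly with these inclusions:
\begin{itemize}
\item the group $\U$ of substitutions $x_i\mapsto x_i+\sum_{0\le j<i}u_{ij}x_j$, for $1\le i\le \ell$;
\item the group $\U'$ of substitutions $\phi_t\mapsto\phi_t+\sum_{j<t}u'_{tj}\phi_j$.
\end{itemize}
An \textsf{invariant} is an element fixed by both. Let $H_{m,n}$ be the space of invariants in $R_m$ that have weight $\kappa$, degree $n-b$ in $\phi_1$, and degree $\beta_{t-1}$ in $\phi_t$ for $t\ge2$.

We use the following classical fact (see \cite[Chapters~8 and~9]{Ful}). For a vector space $E$, the $\U'$-fixed elements of $\Sym(E\otimes\C^k)$ of multidegree $\nu$ form a copy of $S_\nu E$ if $\nu$ is a partition, and are zero otherwise. They are spanned by products of minors of the matrix of variables, with one minor on the first $\nu'_j$ rows for each column $j$ of $\nu$.

Homogenising identifies $\Pol_m$ with $S^m\C^{\ell+1}$, and $\U$ with the upper unitriangular subgroup of $\GL_{\ell+1}$. Thus $H_{m,n}$ is the space of highest weight vectors of weight $\kappa[mn]$ in $S_{\beta[n]}(S^m\C^{\ell+1})$, and
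\[ \dim H_{m,n}=p_{m,n}. \]

The variable $z=z^1_\bz$ is an invariant. We call a polynomial \textsf{primitive} if it is not divisible by $z$. A product of primitive polynomials is primitive, because $z$ is prime.

\begin{lem}\label{lem:primitive}
The coefficient $p_{m,n}$ is weakly increasing in $m$ and in $n$. The difference $p_{m,n}-p_{m,n-1}$ is the dimension of the space of restrictions of elements of $H_{m,n}$ to the hyperplane $z=0$. In particular, it is positive if and only if $H_{m,n}$ has a primitive element.
\end{lem}

\begin{proof}
We have $H_{m,n}\subseteq H_{m+1,n}$. If $zF$ is invariant then so is $F$, and hence the multiples of $z$ in $H_{m,n}$ form the subspace $zH_{m,n-1}$.
\end{proof}

\section{Restriction to a slice}\label{sec:slice}

\subsection{The function $D$}
For $v\in\Z^\ell$ put $|v|=\sum_iv_i$ and
\[ L(v)=v_1+\tfrac12(v_2+\cdots+v_\ell),\qquad \delta(v)=L(v)-\tfrac16\,o(v). \]
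Then $D(v)=\lfloor\delta(v)\rfloor$. Since $o(v+v')\le o(v)+o(v')$, we have
\begin{equation}\label{eq:super}
\delta(v+v')\ge\delta(v)+\delta(v').
\end{equation}
For $\ba\in\NN^\ell$, comparing one coordinate at a time gives
\begin{equation}\label{eq:third}
\delta(\ba)\ge a_1+\tfrac13(a_2+\cdots+a_\ell)\ge\tfrac13|\ba| .
\end{equation}
We have $\delta(\ba)=\frac13|\ba|$ exactly when $\ba$ is a sum of distinct $\eps_i$ with $i\ge2$.

Every $\beta$-weight $w$ satisfies
\begin{equation}\label{eq:wbounds}
w_1\ge\beta_1,\qquad b\le|w|\le\|\beta\| .
\end{equation}
For the last inequality, list an order ideal as $\ba^0,\ba^1,\ldots$ in order of increasing size. Then $|\ba^i|\le i$, so $|w|\le\sum_j\binom{\beta'_j+1}{2}=\|\beta\|$.

\begin{lem}\label{lem:N}
We have $N(\beta,\kappa)\le r+\beta_1$ and $N(\beta,\kappa)\le N^+(\beta,\kappa)$. If $K\subseteq\{2,\ldots,\ell\}$ consists of $b-\beta_1$ indices $i$ with $\kappa_i$ odd, then $N(\beta,\kappa)=N^+(\beta,\kappa)$, and the maximum is attained at $w=\beta_1\eps_1+\sum_{i\in K}\eps_i$.
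\end{lem}

\begin{proof}
If $w_i\le\kappa_i$ for $i\ge2$, then $D(\kappa-w)\le|\kappa-w|\le r-b$. This gives the first bound. By \eqref{eq:super}, \eqref{eq:third} and \eqref{eq:wbounds},
\[ \delta(\kappa-w)\le\delta(\kappa)-\delta(w)\le\delta(\kappa)-\beta_1-\tfrac13(b-\beta_1). \]
This gives the second bound, since $N^+(\beta,\kappa)=b+\lfloor\delta(\kappa)-\frac13(b-\beta_1)\rfloor$.

Given $K$, split it into sets $K_j$ of size $\beta'_j-1$ and take $I_j=\{\bz,\eps_1\}\cup\{\eps_i:i\in K_j\}$. This produces the stated $\beta$-weight, and for it both inequalities in the display are equalities.
\end{proof}

\subsection{The slice}
Let $\Sigma$ be the linear subspace on which the following vanish (when $m=1$, ignore those of degree $2$ in $x$):
\[ \phi_1(1),\qquad \phi_1(x_1^2),\qquad \phi_1(x_ix_j)\ \ (0\le j<i,\ i\ge2),\qquad \phi_t(x_1)\ \ (t\ge2). \]
The variables that remain as coordinates on $\Sigma$ are
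\[ u=z^1_{\eps_1},\qquad d_i=z^1_{2\eps_i}\ \ (i\ge2),\qquad z^1_\ba\ \ (|\ba|\ge3),\qquad z^t_\ba\ \ (t\ge2,\ \ba\ne\eps_1). \]
By \eqref{eq:third},
\begin{equation}\label{eq:atleastone}
\delta(\ba)\ge1\quad\text{for every coordinate $z^1_\ba$ on $\Sigma$.}
\end{equation}

\begin{lem}\label{lem:slice}
An invariant is primitive if and only if its restriction to $\Sigma$ is non-zero.
\end{lem}

\begin{proof}
Since $\Sigma$ lies in the hyperplane $z=0$, it is enough to show that a generic point of the hyperplane can be moved into $\Sigma$ by $\U\times\U'$.

Suppose that $m\ge2$. At a generic point, $\phi_1(x_1)\ne0$ and the bilinear form $(f,g)\mapsto\phi_1(fg)$ is non-degenerate on $\langle x_0,\ldots,x_i\rangle$ for every $i\ge1$. Indeed these are open conditions, and they hold on $\Sigma$ when $u,d_2,\ldots,d_\ell$ are non-zero. As $\phi_1(1)=0$, we have $\phi_1((x_1+c)^2)=\phi_1(x_1^2)+2c\,\phi_1(x_1)$. So a translation of $x_1$ makes $\phi_1(x_1^2)$ vanish and does not change $\phi_1(x_1)$. For each $i\ge2$, subtract from $x_i$ its orthogonal projection onto $\langle x_0,\ldots,x_{i-1}\rangle$. Finally subtract a multiple of $\phi_1$ from each $\phi_t$ with $t\ge2$ to make $\phi_t(x_1)$ vanish.

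If $m=1$, subtract a multiple of $x_1$ from each $x_i$ with $i\ge2$ to make $\phi_1(x_i)$ vanish, and then take the same final step.
\end{proof}

\begin{prop}\label{prop:upper}
If $H_{m,n}$ has a primitive element, then $n\le N(\beta,\kappa)$.
\end{prop}

\begin{proof}
Let $F$ be such an element, so $F|_\Sigma\ne0$. The subgroup of $\U'$ that involves only $\phi_2,\ldots,\phi_k$ preserves $\Sigma$ and fixes $F|_\Sigma$. Hence $F|_\Sigma$ is a linear combination of products
\begin{equation}\label{eq:term}
M\prod_{j=1}^{\beta_1}\det\bigl(z^t_\ba\bigr)_{2\le t\le\beta'_j+1,\ \ba\in C_j}
\end{equation}
of weight $\kappa$. Here $M$ is a monomial of degree $n-b$ in the coordinates $z^1_\ba$, and each $C_j\subseteq\NN^\ell\setminus\{\eps_1\}$ has $\beta'_j$ elements. Choose one such product, and let $w'=\sum_j\sum_{\ba\in C_j}\ba$. The weight of $M$ is $\kappa-w'\in\NN^\ell$. By \eqref{eq:super} and \eqref{eq:atleastone},
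\[ n-b\le\delta(\kappa-w'). \]

We now turn each set $I_j=C_j\cup\{\eps_1\}$ into an order ideal. If $\bz\notin I_j$, replace an element other than $\eps_1$ by $\bz$. After that, as long as some $\ba\in I_j$ has $\ba-\eps_i\in\NN^\ell\setminus I_j$, replace $\ba$ by $\ba-\eps_i$. This never removes $\eps_1$. We end with a $\beta$-weight $w$ such that $w-\beta_1\eps_1\le w'$ in each coordinate. In particular $w_i\le\kappa_i$ for $i\ge2$. Since $\delta\ge0$ on $\NN^\ell$, inequality \eqref{eq:super} gives
\[ \delta(\kappa-w')\le\delta(\kappa-w+\beta_1\eps_1)=\beta_1+\delta(\kappa-w). \]
As $n$ is an integer, $n\le b+\beta_1+D(\kappa-w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{lem:primitive} and Proposition~\ref{prop:upper}, for each $m$ the coefficient $p_{m,n}$ is constant for $n\ge N(\beta,\kappa)$. Now apply Lemma~\ref{lem:limit}(i) and (ii).
\end{proof}

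\section{Constructing primitive invariants}\label{sec:construction}

\subsection{Moment determinants}
Write $\omega_i=\eps_1+\cdots+\eps_i$. Let $1\le i\le j\le\ell$, and let $y_1,\ldots,y_{j-i}$ be independent points of $\C^\ell$. Define $P_{i,j}(y_1,\ldots,y_{j-i})$ to be the determinant of the square matrix with rows
\[ \bigl(\phi_1(x_fx_0),\ldots,\phi_1(x_fx_j)\bigr)\ \ (0\le f\le i),\qquad \bigl(x_0(y_g),\ldots,x_j(y_g)\bigr)\ \ (1\le g\le j-i). \]
This is an element of $R_2\otimes\Pol^{\otimes(j-i)}$. It has degree $i+1$ and weight $\omega_i+\omega_j$, where $x_f(y_g)$ has degree $0$ and weight $\eps_f$. It is fixed by $\U'$, as it involves only $\phi_1$. It is fixed by the diagonal action of $\U$, which performs unitriangular row and column operations. On $\Sigma$ the matrix is block triangular, and
\begin{equation}\label{eq:Pslice}
P_{i,j}|_\Sigma=-u^2d_2\cdots d_i\,\det\bigl(x_{i+f}(y_g)\bigr)_{1\le f,g\le j-i}.
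\end{equation}
For $i\ge2$ we write $P_i=P_{i-1,i}$, an element of $R_2\otimes\Pol$. Its restriction to $\Sigma$ is $-u^2d_2\cdots d_{i-1}x_i$.

Applying a functional $\phi_t$ to a tensor factor $\Pol$ commutes with the action of $\U$. We use this to make five kinds of primitive invariant. The \textsf{defect} of an element of degree $n$ and weight $v$ is $L(v)-n$; it is additive on products. To compute defects, note that $L(2\omega_i)=i+1$ and $\omega_i+\omega_j=2\omega_i+\eps_{i+1}+\cdots+\eps_j$.

\begin{enumerate}
\item[(a)] For $1\le i\le\ell$, the invariant $\Delta_i=P_{i,i}$ has weight $2\omega_i$ and defect $0$. It is primitive by \eqref{eq:Pslice}.

\item[(b)] The cubic $T=z^2z^1_{3\eps_1}-3zu\,z^1_{2\eps_1}+2u^3$ is invariant, being the third central moment of $x_1$ with denominators cleared. It has weight $3\omega_1$ and defect $0$, and $T|_\Sigma=2u^3$.

\item[(c)] For $2\le j\le\ell$, the invariant $\Theta_j=\phi_1(P_2^2P_j)$ has weight $2(\omega_1+\omega_2)+\omega_{j-1}+\omega_j$ and defect $\frac12$. Its restriction to $\Sigma$ is $-u^6d_2\cdots d_{j-1}\,z^1_{2\eps_2+\eps_j}$.

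\item[(d)] Let $I$ be an order ideal containing $\eps_1$, with $|I|\le k$, and let $v=\sum_{\ba\in I}\ba$. Set
\[ Q_I=\det\bigl(\phi_t(x_1^{a_1}P_2^{a_2}\cdots P_\ell^{a_\ell})\bigr)_{1\le t\le|I|,\ \ba\in I}. \]
The group $\U'$ acts on the matrix by unitriangular row operations. The group $\U$ fixes each $P_i$ and translates $x_1$; as $I$ is an order ideal, it acts by unitriangular column operations. So $Q_I$ is an invariant. It has degree $1$ in each of $\phi_2,\ldots,\phi_{|I|}$, weight $v_1\omega_1+\sum_{i\ge2}v_i(\omega_{i-1}+\omega_i)$, and defect $L(v)-|I|$. On $\Sigma$ the column indexed by $\eps_1$ has the single non-zero entry $u$. Hence $Q_I|_\Sigma$ is, up to sign, a monomial times $\det(z^t_\ba)_{2\le t\le|I|,\ \ba\in I\setminus\{\eps_1\}}$, which is non-zero.

\item[(e)] Let $\Gamma$ be a simple $3$-uniform hypergraph with $h$ edges. Suppose that its vertices $q$ are assigned disjoint intervals $B_q=\{i_q+1,\ldots,j_q\}\subseteq\{2,\ldots,\ell\}$, where $|B_q|$ is the degree of $q$. Order the edges and take a point $y_e$ for each edge $e$. Let $F_\Gamma$ be the result of applying $\phi_1$ in every $y_e$ to
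\[ \prod_qP_{i_q,j_q}(y_e:e\ni q). \]
This invariant has weight $\sum_q(\omega_{i_q}+\omega_{j_q})$ and defect $\frac32h-h=\frac12h$. It is primitive by the next lemma.
\end{enumerate}

The invariants in (a), (b), (c) and (e) involve only $\phi_1$ and lie in $R_3$. The invariant $Q_I$ lies in $R_m$ for $m\ge\max\{2,|I|-1\}$.

\begin{lem}\label{lem:hyper}
Fix the intervals $B_q$. As $\Gamma$ varies, the restrictions $F_\Gamma|_\Sigma$ are linearly independent.
\end{lem}

\begin{proof}
A \textsf{labelling} of $\Gamma$ chooses, for each vertex $q$, a bijection from the edges at $q$ to $B_q$. It gives each edge $e$ three labels $f,g,l$, and hence a variable $z^1_{\eps_f+\eps_g+\eps_l}$. By \eqref{eq:Pslice}, $F_\Gamma|_\Sigma$ is a monomial in $u,d_2,\ldots,d_\ell$ times a signed sum, over all labellings, of the product of these $h$ variables.

The intervals are disjoint, and an edge is determined by its vertices. Therefore the product of the $h$ variables determines both $\Gamma$ and the labelling. So no terms cancel, and different hypergraphs give disjoint sets of monomials.
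\end{proof}

\subsection{Attaining the bound}
\begin{prop}\label{prop:lower}
Let $w$ be a $\beta$-weight. Suppose that $\{i\ge2:\kappa_i-w_i\text{ is odd}\}$ is the disjoint union of a set $J$, with $|J|\le2$, and the intervals $B_q$ of a hypergraph $\Gamma$ as in \emph{(e)}. Suppose also that
\[ \rho=\kappa-w_1\omega_1-2|J|(\omega_1+\omega_2)-\sum_{i=2}^\ell\bigl(w_i+[i\in J]\bigr)(\omega_{i-1}+\omega_i)-\sum_q(\omega_{i_q}+\omega_{j_q}) \]
is a partition with $\rho_1-\rho_2\ne1$. Then $H_{m,n}$ has a primitive element for $n=b+\beta_1+D(\kappa-w)$ and every $m\ge\max\{3,\ell(\beta)\}$.
\end{prop}

\begin{proof}
The parts $\rho_2,\ldots,\rho_\ell$ are even and $\rho_1-\rho_2\ne1$. Hence $\rho$ is a sum of vectors of the form $2\omega_i$ and $3\omega_1$, and there is a product $G$ of the invariants $\Delta_i$ and $T$ that has weight $\rho$. Let $I_1,\ldots,I_{\beta_1}$ be order ideals giving $w$. The product
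\[ G\cdot F_\Gamma\cdot\prod_{j\in J}\Theta_j\cdot\prod_{j=1}^{\beta_1}Q_{I_j} \]
is a primitive invariant in $R_m$. It has weight $\kappa$ and degree $\beta_{t-1}$ in $\phi_t$ for $t\ge2$. Its defect is $\frac12(h+|J|)+L(w)-b-\beta_1$, so its degree is
\[ b+\beta_1+L(\kappa-w)-\tfrac12(h+|J|). \]
Since $o(\kappa-w)=3h+|J|$, we have $D(\kappa-w)=L(\kappa-w)-\frac12(3h+|J|)+h$. So the degree is $n$.
\end{proof}

\section{The bounds in Theorem~\ref{thmA} cannot be weakened}\label{sec:tight}

We say that $\kappa$ \textsf{attains the bound} if $H_{m,N}$ has a primitive element for $N=N(\beta,\kappa)$ and every $m\ge\max\{3,\ell(\beta)\}$.

\begin{lem}\label{lem:exact}
If $\kappa_1>\kappa_2>0$ and both $\kappa$ and $\bar\kappa$ attain the bound, then the conclusions of Theorem~\ref{thmB} hold.
\end{lem}

\begin{proof}
Lemma~\ref{lem:primitive} gives $p_{m,N-1}<p_{m,N}$ for $m\ge\max\{3,\ell(\beta)\}$. By monotonicity, $p_{m,n}<\pbar$ for all $m$ when $n<N$. Since $\bar\kappa$ attains the bound, $\pbar(\beta,\bar\kappa)>0$. So Lemma~\ref{lem:limit}(iii) gives $p_{m,n}\le\pbar_{\kappa_1-1}<\pbar$ for all $n$ when $m<\kappa_1$. The remaining pairs $(m,n)$ are in the stable range by Theorem~\ref{thmA}.
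\end{proof}

\subsection{Partitions with well separated parts}
Observe that $\kappa=\sum_i(\kappa_i-\kappa_{i+1})\omega_i$. A vector is a partition exactly when its coefficients in the basis $\omega_1,\ldots,\omega_\ell$ are non-negative integers.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The condition on differences passes from $\kappa$ to $\bar\kappa$. By Lemma~\ref{lem:exact}, it suffices to show that a non-empty partition $\kappa$ satisfying this condition attains the bound.

Choose $w$ achieving the maximum in $N(\beta,\kappa)$, and let $O=\{i\ge2:\kappa_i-w_i\text{ is odd}\}$. Take $J\subseteq O$ with $|J|\le2$ and $|J|\equiv|O|\pmod3$. Regard the other elements of $O$ as intervals of size one, and let $\Gamma$ group them into disjoint triples. By \eqref{eq:wbounds}, the coefficient of $\omega_i$ in $\kappa-\rho$ is at most $w_i+w_{i+1}+6\le\|\beta\|+6$, where $w_{\ell+1}=0$. So every coefficient in $\rho$ is at least $2$, and Proposition~\ref{prop:lower} applies.
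\end{proof}

\subsection{Typical partitions}
A \textsf{run} of $\kappa$ is a maximal interval $\{i+1,\ldots,j\}\subseteq\{2,\ldots,\ell\}$ on which $\kappa$ takes a constant odd value. The sizes of the runs form the list $\bk(\kappa)$. Let $\theta$ be the sum of $\omega_i+\omega_j$ over all runs. If one run ends at $i$ and another begins at $i+1$, then $\kappa_i-\kappa_{i+1}\ge2$. Therefore
\begin{equation}\label{eq:runs}
\kappa-\theta\ \text{ is a partition, provided that $\kappa_1>\kappa_2$.}
\end{equation}
The coefficient of $\omega_1$ in $\theta$ is at most $1$, and that of $\omega_2$ is at most $2$.

\begin{lem}\label{lem:typical}
If $\kappa$ is $\beta$-typical, then it attains the bound and $N(\beta,\kappa)=N^+(\beta,\kappa)$.
\end{lem}

\begin{proof}
The deleted entries of $\bk(\kappa)$ correspond to runs of size one. Divide these into a set $K$ of size $b-\beta_1$ and a set $J$ of size at most $2$. The other runs are the intervals of a hypergraph $\Gamma$ as in (e). By Lemma~\ref{lem:N}, $N=N^+$ and $w=\beta_1\eps_1+\sum_{i\in K}\eps_i$ achieves the maximum. In Proposition~\ref{prop:lower} we have
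\[ \rho=\kappa-\theta-\beta_1\omega_1-2|J|(\omega_1+\omega_2). \]
The coefficient of $\omega_1$ is at least $(\beta_1+7)-1-\beta_1-4=2$, and that of $\omega_2$ is at least $6-2-4=0$. The others are non-negative by \eqref{eq:runs}. So the proposition applies.
\end{proof}

We need a sufficient condition for a list to be $3$-graphic.

\begin{lem}\label{lem:graphic}
Suppose that a list of positive integers is the disjoint union of three lists $A$, $B$, $C$, each with sum $h$. If the entries of $C$ are at most $K_1$, the entries of $B$ are at most $K_2$, and $K_1K_2\le h$, then the list is $3$-graphic.
\end{lem}

\begin{proof}
By the Gale--Ryser theorem \cite[Chapter~6]{Rys}, there is a simple bipartite graph with degree lists $B$ and $C$ provided that, for each $i$, the sum of the $i$ largest entries of $B$ is at most $\sum_{c\in C}\min\{c,i\}$. For $i\ge K_1$ the latter sum is $h$. For $i<K_1$ it is at least $\sum_{c\in C}ci/K_1=hi/K_1\ge iK_2$. So the graph exists. Add one vertex from $A$ to each of its $h$ edges, using each vertex as often as its prescribed degree. The resulting triples are distinct.
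\end{proof}

\begin{prop}\label{prop:random}
Fix $\beta$, and choose $\kappa$ uniformly from the partitions of $r$. The probability that $\kappa$ and $\bar\kappa$ are both $\beta$-typical tends to $1$ as $r\to\infty$.
\end{prop}

\begin{proof}
Let $\parn(x)$ be the number of partitions of $x$, and let $c=\pi/\sqrt6$. We use the classical estimates \cite[Chapters~5 and~6]{And}
\[ \parn(x)\asymp(x+1)^{-1}e^{2c\sqrt x},\qquad \prod_{j\ge1}(1-e^{-tj})\asymp t^{-1/2}e^{-c^2/t}\quad(t\to0), \]
and $\parn(x-1)/\parn(x)\to1$.

For fixed $i$ and $g$, the probability that $\kappa_i-\kappa_{i+1}\ge g$ is $\parn(r-ig)/\parn(r)$, which tends to $1$. So the required inequalities on the first three differences hold with probability tending to $1$. When they hold, $\bk(\kappa)$ and $\bk(\bar\kappa)$ are obtained from the list of multiplicities of all odd parts of $\kappa$ by deleting at most two entries equal to $1$.

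\smallskip\noindent\emph{Passing to independent multiplicities.}
We use Fristedt's conditioning device \cite{Fri}. Under $\PP_t$, let the multiplicities $Z_j$ of the parts $j\ge1$ be independent, with $\PP_t(Z_j\ge g)=e^{-tjg}$. Conditioned on its size $S=\sum_jjZ_j$, the partition is uniform. The estimates above give
\[ \PP_t(S=x)\asymp t^{-1/2}(x+1)^{-1}\exp\bigl(-t(\sqrt x-c/t)^2\bigr). \]
Treating $\sqrt x\ge c/(2t)$ and $\sqrt x<c/(2t)$ separately shows that this is $O(t^{3/2})$, uniformly in $x$. Take $t=c/\sqrt r$, so that $\PP_t(S=r)\asymp t^{3/2}$.

Half the sum of the even parts has the law of $S$ under $\PP_{2t}$, and it is independent of the odd parts. So if an event $\mathcal{E}$ depends only on the odd parts, then $\PP_t(\mathcal{E},\,S=r)=O(t^{3/2})\,\PP_t(\mathcal{E})$. Hence the probability of $\mathcal{E}$ for a uniform partition of $r$ is $O(\PP_t(\mathcal{E}))$, and we may work under $\PP_t$.

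\smallskip\noindent\emph{Counting odd parts.}
Let $X_K=\sum_{j\text{ odd}}Z_j[Z_j\le K]$, so that $X_\infty$ is the number of odd parts. We have $\sum_{j\text{ odd}}\PP_t(Z_j\ge g)=1/(2\sinh tg)$. Therefore, for integers $1\le K\le1/t$,
\[ \EE X_K=\sum_{g=1}^K\frac1{2\sinh tg}-\frac K{2\sinh t(K+1)}=\frac{\log K}{2t}+O(1/t). \]
Similarly $\EE X_\infty=\Lambda/(2t)+O(1/t)$, where $\Lambda=\log(1/t)$. Each of these variables has variance at most $\sum_g(2g-1)/(2\sinh tg)=O(t^{-2})$. Also $\EE X_1\sim1/(4t)$, and the variance of $X_1$ is at most its mean.

Set $K_1=\lfloor\Lambda^{1/3}t^{-1/3}\rfloor$ and $K_2=\lfloor\Lambda^{1/3}t^{-2/3}\rfloor$. For $i=1,2$, the variable $X_{K_i}-X_1-\frac i3X_\infty$ has mean $(\log\Lambda)/(6t)+O(1/t)$ and standard deviation $O(1/t)$. By Chebyshev's inequality, with probability tending to $1$,
\begin{equation}\label{eq:whp}
X_\infty\ge\frac\Lambda{3t},\qquad X_1\ge\frac1{5t},\qquad X_{K_1}-X_1\ge\frac13X_\infty,\qquad X_{K_2}-X_1\ge\frac23X_\infty .
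\end{equation}

\smallskip\noindent\emph{Finding the hypergraph.}
Assume \eqref{eq:whp} and let $r$ be large. From the list of multiplicities of odd parts, delete any number of $1$s, at most $b+4$, such that the remaining sum is a multiple $3h$ of $3$. It suffices to show that the remaining list is $3$-graphic. We have $h\le X_\infty/3$ and $K_1K_2\le\Lambda^{2/3}/t\le h$, and at least $K_1+K_2$ entries equal to $1$ remain.

By \eqref{eq:whp} we can greedily select entries in $[2,K_1]$ with sum in $(h-K_1,h]$. The unused entries in $[2,K_2]$ have sum at least $h$, so we can select some of them with sum in $(h-K_2,h]$. Adding $1$s to the two selections gives lists $C$ and $B$, each with sum $h$. Now apply Lemma~\ref{lem:graphic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Combine Lemma~\ref{lem:exact}, Lemma~\ref{lem:typical} and Proposition~\ref{prop:random}.
\end{proof}

\section{Hypergraphs and hardness}\label{sec:hyper}

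\begin{proof}[Proof of Theorem~\ref{thmD}]
By Lemmas~\ref{lem:primitive} and~\ref{lem:slice}, $p_{m,N}-p_{m,N-1}$ is the dimension of $H_{m,N}|_\Sigma$. We take the runs of $\kappa$ as the vertices of our hypergraphs.

For the lower bound, apply Proposition~\ref{prop:lower} with $w=\bz$ and $J=\varnothing$. By \eqref{eq:runs}, $\rho=\kappa-\theta$ is a partition, and $\rho_1-\rho_2\ge2$. For each hypergraph $\Gamma$ with degree sequence $\bk(\kappa)$ we obtain $G\cdot F_\Gamma\in H_{m,N}$, with $G$ independent of $\Gamma$. The restrictions of these elements are linearly independent by Lemma~\ref{lem:hyper}.

For the upper bound, let $F\in H_{m,N}$ and consider a monomial in $F|_\Sigma$. Since $3$ divides $o(\kappa)$, its degree $N$ equals $\delta(\kappa)$. So equality holds in \eqref{eq:super} and \eqref{eq:atleastone}: each variable $z^1_\ba$ in the monomial has $\delta(\ba)=1$, and the numbers $o(\ba)$ add up to $o(\kappa)$. By the equality case of \eqref{eq:third}, the monomial is
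\[ M_\Pi=u^{\kappa_1}\prod_{i\ge2}d_i^{\lfloor\kappa_i/2\rfloor}\prod_{\{f,g,l\}\in\Pi}z^1_{\eps_f+\eps_g+\eps_l} \]
for some partition $\Pi$ of the set $\{i\ge2:\kappa_i\text{ is odd}\}$ into triples.

Let $\mathfrak{S}$ be the group of permutations of this set that preserve each run. It acts by permuting the $x_i$, and it preserves $\Sigma$. The weight of the highest weight vector $F$ is constant and odd on each run, so the general linear group of the run acts on $F$ by an odd power of the determinant. Hence $\mathfrak{S}$ acts on $F$ by the sign character. It follows that $F|_\Sigma$ is determined by one coefficient from each $\mathfrak{S}$-orbit of partitions $\Pi$, and that the coefficient of $M_\Pi$ is zero if an odd permutation fixes $\Pi$.

If a triple of $\Pi$ has two elements in one run, then a transposition fixes $\Pi$. If two triples meet the same three runs, then a product of three transpositions fixes $\Pi$. In every other case, replacing each index by its run turns $\Pi$ into a simple hypergraph with degree sequence $\bk(\kappa)$, and this hypergraph determines the orbit of $\Pi$. This gives the upper bound.

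It is NP-complete to decide whether a list $(k_1,\ldots,k_s)$ is $3$-graphic \cite{DLMO}. We may assume that $1\le k_i\le\binom{s-1}2$ for each $i$ and that $3$ divides $\sum_ik_i$. Take
\[ \kappa=\bigl(2s+2,\ (2s-1)^{k_s},\ \ldots,\ 3^{k_2},\ 1^{k_1}\bigr), \]
where the exponents are multiplicities. Then $|\kappa|=O(s^4)$. By Theorem~\ref{thmA} and the count just proved, $(\kappa_1,D(\kappa)-1)$ is in the stable range if and only if the list is not $3$-graphic.
\end{proof}

\section{Arbitrary inner partitions}\label{sec:inner}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Let $E=S_\mu\C^{d+\ell}$ and $m=\mu_d$. For a weight vector $y\in E$ of weight $\eta$, put $c_i(y)=\sum_{j\le i}(\mu_j-\eta_j)\ge0$, and define
\[ \delta(y)=c_1(y)+\cdots+c_{d-1}(y)+\delta(\eta_{d+1},\ldots,\eta_{d+\ell}). \]
Let $E_0$ be spanned by the weight vectors with $c_1(y)=\cdots=c_{d-1}(y)=0$. It has a basis of semistandard tableaux in which row $i$ is filled with $i$ for each $i<d$. So $E_0\cong\Pol_m$ as a module for the copy of $\GL_{\ell+1}$ acting on the last $\ell+1$ coordinates. Extend the monomial basis of $E_0$ to a basis of $E$ consisting of weight vectors. Every added vector $y$ has $\delta(y)\ge1$.

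We now work in $\Sym(E\otimes\C^k)$, which contains $R_m$. The coefficient $p(\beta[n],\mu,\lambda^{(n)})$ is the dimension of the space of highest weight vectors for $\GL_{d+\ell}\times\GL_k$ of weight $(\lambda^{(n)},\beta[n])$. The variable $z$ is a highest weight vector of weight $(\mu,(1))$. As in Lemma~\ref{lem:primitive}, the coefficient increases from $n-1$ to $n$ exactly when this space has a primitive element $F$.

Define $\Sigma$ by the same equations as before, with no conditions on the added variables. The proof of Lemma~\ref{lem:slice} uses only the restrictions of the $\phi_t$ to $E_0$, so $F|_\Sigma\ne0$. As before, $F|_\Sigma$ is a combination of products \eqref{eq:term}, where the $C_j$ are now sets of basis vectors. Each of the $n-b$ variables in $M$ has $\delta\ge1$. Each basis vector other than the highest weight vector has $\delta\ge\frac13$, and the sets $C_j$ contain at least $b-\beta_1$ such vectors in total. By \eqref{eq:super},
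\[ (n-b)+\tfrac13(b-\beta_1)\le c_1+\cdots+c_{d-1}+\delta(\kappa). \]
Thus $n\le N^+(\beta,\kappa)+c_1+\cdots+c_{d-1}$, which proves the first statement.

Now assume the further hypotheses. Lemma~\ref{lem:typical} gives a primitive $F\in H_{m,N^+}$. Let $\mathsf{e}_i$ and $\mathsf{f}_i$ be the raising and lowering operators for the simple root $\alpha_i$ of $\GL_{d+\ell}$. For $i<d$ the operator $\mathsf{e}_i$ kills $E_0$, so $F$ is a highest weight vector for $\GL_{d+\ell}$.

Fix $i<d$. Since $\mu_i-\mu_{i+1}\ge3$, there are non-zero multiples $v_j$ of $\mathsf{f}_i^{\,j}z$, for $0\le j\le3$, with $v_0=z$ and $\mathsf{e}_iv_j=jv_{j-1}$. The other simple raising operators kill every $v_j$. Therefore
\[ v_0v_2-v_1^2\qquad\text{and}\qquad v_0^2v_3-3v_0v_1v_2+2v_1^3 \]
are primitive highest weight vectors, of degrees $2$ and $3$ and weights $2(\mu-\alpha_i)$ and $3(\mu-\alpha_i)$. As $c_i\ne1$, some product of them has degree $c_i$ and weight $c_i(\mu-\alpha_i)$. Multiplying $F$ by these products for all $i<d$ gives a primitive highest weight vector of weight $(\lambda^{(n)},\beta[n])$ with $n=N^+(\beta,\kappa)+c_1+\cdots+c_{d-1}$.
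\end{proof}

\section{Examples and applications}\label{sec:egs}

\subsection{The case $\kappa=(r)$}
The following result extends the sharpness theorem of \cite[Section~11]{BPW} from $\beta=(b)$ to every $\beta$.

\begin{prop}\label{prop:onerow}
Let $\kappa=(r)$. If $r<\|\beta\|$, or if $\beta=\varnothing$ and $r=1$, then $\pbar=0$. Otherwise $p_{m,n}=\pbar$ if and only if
\[ m\ge r-\|\beta\|+\ell(\beta)\qquad\text{and}\qquad n\ge r-\|\beta\|+b+\beta_1 . \]
\end{prop}

\begin{proof}
Specialise $G_m$ to one variable. This shows that $\pbar_m$ counts pairs consisting of a semistandard $\beta$-tableau with entries in $\{1,\ldots,m\}$ and a partition with parts in $\{2,\ldots,m\}$, where the entries and parts together sum to $r$. The least possible sum of a tableau is $\|\beta\|$, which gives the first claim. If a corner entry is removed, the others sum to at least $\|\beta\|-\ell(\beta)$. So no entry or part exceeds $r-\|\beta\|+\ell(\beta)$. This value occurs: enlarge the last entry of the least tableau, or take the partition $(r)$ if $\beta=\varnothing$. Hence $\pbar_m=\pbar$ exactly when $m\ge r-\|\beta\|+\ell(\beta)$.

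As $\ell=1$, the only $\beta$-weight is $\|\beta\|$, so $N(\beta,\kappa)=r-\|\beta\|+b+\beta_1$. It remains to find a primitive invariant of this degree. Proposition~\ref{prop:lower} provides one unless $r=\|\beta\|+1$. In that case $g=\ell(\beta)\ge1$ and $I_1=\{0,\ldots,g\}$. Let $Q'$ be obtained from $Q_{I_1}$ by replacing the column for $x_1^g$ with the column for $x_1^{g+1}$. The translation $x_1\mapsto x_1+c$ sends $Q'$ to $Q'+(g+1)c\,Q_{I_1}$ and $u$ to $u+cz$. So $zQ'-(g+1)uQ_{I_1}$ is a primitive invariant, and its product with $\prod_{j\ge2}Q_{I_j}$ has the required weight and degrees.
\end{proof}

\subsection{Examples of Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmD}}

\begin{eg}
Take $\beta=(3,3,3)$ and $\kappa=(3,3,3,2)$. The bound \eqref{eq:BPW} is $n\ge14$, and it is observed at the end of \cite[Section~10]{BPW} that $n=13$ already gives the limit. Every $\beta$-weight has $w_1\ge3$ and $|w|\ge9$, so $D(\kappa-w)\le L(\kappa-w)\le1$. Equality holds for $w=(3,3,3,0)$. Hence $N(\beta,\kappa)=13$, which explains the observation.
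\end{eg}

\begin{eg}
Take $\beta=(1,1,1)$ and $\ell=2$. The $\beta$-weights are $(6,0)$, $(3,1)$, $(2,2)$ and $(1,3)$, and for $\kappa_2\ge3$ the last achieves the maximum. By Theorem~\ref{thmB}, if $\kappa_1-\kappa_2\ge14$ and $\kappa_2\ge14$, then the stable range is given by
\[ m\ge\kappa_1,\qquad n\ge\kappa_1+\lfloor(\kappa_2+3)/2\rfloor . \]
\end{eg}

\begin{eg}
Take $\beta=\varnothing$ and $\kappa=(14,11,9,7,5,3,1)$. The bound \eqref{eq:BPW} is $m,n\ge50$, and that of \cite{Sar} is $m\ge14$, $n\ge32$. We have $D(\kappa)=31$ and $\bk(\kappa)=(1^6)$. There are ten ways to divide six vertices into two triples, so Theorem~\ref{thmD} gives $p_{m,31}-p_{m,30}=10$ for all $m\ge3$.

The function $s_{(15)}\circ s_{(2)}$ contains $s_{(10,8,6,4,2)}$, and $s_{(2)}\circ s_{(3)}$ contains $s_{(6)}$. By Pieri's rule their product contains $s_{\bar\kappa}$, so Lemma~\ref{lem:limit}(iii) applies. The stable range is therefore exactly $m\ge14$, $n\ge31$.
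\end{eg}

\end{document}
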